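\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qlb}{\overline{\Q}_l}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
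\newcommand{\dtr}{\delta_{\mathrm{tr}}}
\newcommand{\dE}{\delta_{\mathrm{E}}}

\begin{document}

\title[Component groups and strong multiplicity one]
{Component groups and the optimal density in strong multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least density of primes at which a polarizable, regular algebraic, cuspidal representation of $\GL_n$ over a CM field can differ from another regular algebraic cuspidal representation. For Hecke eigenvalues the answer is $\frac{1}{2n}$. For local components it is $\frac1n(1-\frac1p)$, where $p$ is the least prime factor of $n$. The bound conjectured by Ramakrishnan for all cuspidal representations, and proved by Rajan for $l$-adic representations, is $\frac{1}{2n^2}$. We also treat totally real fields, and we obtain the optimal bound $\frac{1}{2nh}$ for the Frobenius traces of an irreducible $l$-adic representation whose Hodge numbers have greatest common divisor $h$. The first part of the paper gives lower bounds in terms of monodromy groups; the second part constructs the extremal examples and gives applications.
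\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the strong multiplicity one theorem \cite{JS}, a cuspidal automorphic representation of $\GL_n$ over a number field is determined by almost all of its local components. Ramakrishnan \cite{Ram1} showed that for $n=2$ one may discard any set of primes of density less than $\frac18$. An example of Serre shows that this constant is optimal. For general $n$, Ramakrishnan \cite{Ram2} conjectured the same statement with the constant $\frac{1}{2n^2}$, and Rajan \cite{Raj} proved its analogue for semisimple $l$-adic representations. In particular, the conjecture holds for regular algebraic representations over totally real and CM fields.

The examples that explain the constant $\frac{1}{2n^2}$ come from Artin representations, so they do not determine the correct constant for regular algebraic representations. Better bounds are known under further hypotheses, such as connectedness of the monodromy group \cite{Raj}, or for $n=2$ in the non-dihedral case, where Walji \cite{Wa} obtained $\frac14$. In this paper we find the correct constant for every $n$ when one of the two representations is polarizable, with no hypothesis on the monodromy. Write $a_v(\pi)$ for the trace of the Satake parameter of $\pi_v$.

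\begin{theorem}\label{main}
Let $K$ be a totally real or CM field, let $n\geq2$, and let $p$ be the least prime factor of $n$. Let $\pi\not\simeq\pi'$ be regular algebraic cuspidal automorphic representations of $\GL_n(\A_K)$, with $\pi$ polarizable.
\begin{itemize}
\item[(a)] The set of $v$ with $a_v(\pi)\neq a_v(\pi')$ has density at least $\frac{1}{2n}$.
\item[(b)] The set of $v$ with $\pi_v\not\simeq\pi'_v$ has density at least $\frac1n\big(1-\frac1p\big)$.
\item[(c)] If $K$ is CM, or if $n$ is even, then each of the bounds in {\rm(a)} and {\rm(b)} is attained by some such pair over $K$.
\item[(d)] If $K$ is totally real and $n$ is odd, then both sets have density at least $\frac12$. Equality holds when $\pi'$ is a quadratic twist of $\pi$.
\end{itemize}
\end{theorem}

All densities in this paper are natural densities, and their existence is part of the assertions. Our method needs Galois representations, so Ramakrishnan's conjecture for arbitrary cuspidal representations remains open.
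\medskip

The first part of the paper, \S\ref{sec:pairs}--\ref{sec:euler}, deals with a pair $\rho\not\simeq\rho'$ of semisimple $l$-adic representations of dimension $n$ over an arbitrary number field.
\medskip

In \S\ref{sec:pairs} we define the densities $\dtr(\rho,\rho')$ and $\dE(\rho,\rho')$ of the primes at which the Frobenius traces, respectively the Euler factors, differ. Following Serre \cite{Se2} and Rajan \cite{Raj}, we express them as proportions of connected components of an algebraic group $G$.
\medskip

In \S\ref{sec:clifford} we apply Clifford theory to $G^\circ\subset G$ and obtain a criterion for the traces to differ on a given component (Lemma~\ref{criterion}). In \S\ref{sec:HT} we use Sen's theorem to bound the multiplicities with which representations of $G^\circ$ occur. This use of Hodge--Tate weights is familiar from the work of Calegari--Gee \cite{CG} and Patrikis \cite{Pa}.
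\medskip

In \S\ref{sec:traces} we treat Frobenius traces. If $\rho$ is irreducible and its Hodge numbers have greatest common divisor $h$, then Theorem~\ref{trace theorem} gives
$$
\dtr(\rho,\rho')\geq\frac{1}{2nh}.
$$
For Artin representations $h=n$, and this is Rajan's bound. The same argument refines Serre's bound $1-\frac1{n^2}$ for the density of vanishing traces \cite{Se2} to $1-\frac1{nh}$.
\medskip

In \S\ref{sec:euler} we treat Euler factors. For $\rho$ irreducible with $h=1$, Theorem~\ref{euler theorem} gives
$$
\dE(\rho,\rho')\geq\frac1n\Big(1-\frac1p\Big).
$$
It also shows that a density less than $\frac1n$ occurs only when both representations are induced from characters.
\medskip

The second part of the paper, \S\ref{sec:examples}--\ref{sec:applications}, is concerned with optimality and applications. In \S\ref{sec:examples} we construct Hecke characters whose inductions attain the bounds. In \S\ref{sec:applications} we prove Theorem~\ref{main}. We also show that nonisogenous abelian varieties of dimension $g$ have different Frobenius traces with density at least $\frac{1}{4g^2}$, and that this is optimal when $g$ is a power of $2$.

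\section{Monodromy groups of pairs of \texorpdfstring{$l$}{l}-adic representations}
\label{sec:pairs}

Let $K$ be a number field with absolute Galois group $G_K$. Through \S\ref{sec:euler} we consider continuous representations
$$
\rho\colon G_K\rightarrow\GL(V),\qquad \rho'\colon G_K\rightarrow\GL(V')
$$
over $\Qlb$ which satisfy the following conditions.
\begin{itemize}
\item[{\bf(G1)}] Both are semisimple and unramified outside a finite set of primes.
\item[{\bf(G2)}] $\dim V=\dim V'=n$.
\end{itemize}
We fix an isomorphism $\Qlb\simeq\C$. Let $G$ be the Zariski closure of the image of $\rho\oplus\rho'$, and let $G_\rho$ be the Zariski closure of the image of $\rho$. By {\bf(G1)} the identity component $G^\circ$ is reductive. It maps onto $G_\rho^\circ$. We regard $\rho$ and $\rho'$ as algebraic representations of $G$.

\begin{definition}
Let $\dtr(\rho,\rho')$ be the density of the set of primes $v$ at which $\rho(\Fr_v)$ and $\rho'(\Fr_v)$ have different traces. Let $\dE(\rho,\rho')$ be the density of the set at which they have different characteristic polynomials.
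\end{definition}

These densities exist by the following lemma (cf. \cite{Se2}, \cite{Raj}). Clearly $\dtr(\rho,\rho')\leq\dE(\rho,\rho')$.

\begin{lemma}\label{density}
Let $f_1,\dots,f_r$ be regular class functions on $G$. The set of primes $v$ with $f_j(\Fr_v)\neq0$ for some $j$ has a density. It equals the proportion of the components of $G$ on which some $f_j$ is not identically zero.
\end{lemma}

\begin{proof}
The image $\mathcal G$ of $\rho\oplus\rho'$ is a compact $l$-adic Lie group. It meets all components of $G$ in open sets of equal Haar measure. The Zariski closure of any open subgroup of $\mathcal G$ contains $G^\circ$. Hence every nonempty open subset of $\mathcal G\cap gG^\circ$ is Zariski dense in $gG^\circ$.

If $f_j$ is not identically zero on $gG^\circ$, its zero set in $\mathcal G\cap gG^\circ$ is therefore a closed analytic subset with empty interior. Such a subset has measure zero. Thus the common zero set of the $f_j$ in $\mathcal G$ has boundary of measure zero, and the claim follows from the Chebotarev density theorem.
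\end{proof}

\section{Multiplicity spaces for the identity component}
\label{sec:clifford}

Let $(\sigma,U)$ be an irreducible representation of $G^\circ$. Let $G_U\subset G$ be the stabilizer of its isomorphism class, and let $V[U]$ and $V'[U]$ be the isotypic components. Put
\begin{gather*}
\Gamma_U:=G_U/G^\circ,\qquad m_U:=[G:G_U],\\
M_U:=\Hom_{G^\circ}(U,V),\qquad M'_U:=\Hom_{G^\circ}(U,V').
\end{gather*}
The group $G$ permutes the isotypic components. Hence
\begin{equation}\label{induced}
V\simeq\bigoplus_U\Ind_{G_U}^{G}V[U],
\end{equation}
where $U$ runs over representatives of the $G$-orbits, and similarly for $V'$. In particular
\begin{equation}\label{dimension}
m_U\cdot\dim M_U\cdot\dim U\leq n.
\end{equation}

We recall Clifford's description of the action of $G_U$ on $V[U]$ \cite{Cl}. Consider the group of pairs $(g,a)\in G_U\times\GL(U)$ such that
$$
a\,\sigma(x)\,a^{-1}=\sigma(gxg^{-1})\qquad\text{for all }x\in G^\circ.
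$$
It acts on $M_U$ by $\phi\mapsto\rho(g)\phi a^{-1}$, and in the same way on $M'_U$. The pairs $(x,\sigma(x))$ with $x\in G^\circ$ form a normal subgroup which acts trivially. By Schur's lemma, the quotient is a central extension of $\Gamma_U$ by $\Qlb^\times$.

The class of this extension is killed by $|\Gamma_U|$, and $\Qlb^\times$ is divisible. Hence the extension contains a finite subgroup $\widetilde\Gamma_U$ which maps onto $\Gamma_U$. We fix such a subgroup and regard $M_U$ and $M'_U$ as representations of it. The kernel of $\widetilde\Gamma_U\rightarrow\Gamma_U$ acts on both by the same scalars.

If $\gamma\in\widetilde\Gamma_U$ is represented by $(g,a)$, then $g$ acts as $\gamma\otimes a$ on
$$
V[U]=M_U\otimes U\qquad\text{and}\qquad V'[U]=M'_U\otimes U.
$$
In particular, $M_U\simeq M'_U$ implies that $V[U]\simeq V'[U]$ as representations of $G_U$.

\begin{lemma}\label{criterion}
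Let $\gamma\in\widetilde\Gamma_U$ lie over the component $gG^\circ$.
\begin{itemize}
\item[(a)] If $\tr(\gamma|M_U)\neq\tr(\gamma|M'_U)$, then $\tr\rho-\tr\rho'$ is not identically zero on $gG^\circ$.
\item[(b)] If $\tr(\gamma|M_U)\neq0$, then $\tr\rho$ is not identically zero on $gG^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent $\gamma$ by $(g,a)$. By the Jacobson density theorem, there is a finite linear combination $z$ of elements of $G^\circ$ which acts as $a^{-1}$ on $U$ and as zero on every constituent of $V\oplus V'$ not isomorphic to $U$. Then
$$
\tr(gz|V)=\dim U\cdot\tr(\gamma|M_U),\qquad
\tr(gz|V')=\dim U\cdot\tr(\gamma|M'_U).
$$
Since $gz$ is a linear combination of elements of $gG^\circ$, both claims follow.
\end{proof}

\begin{definition}
Put $e(\rho):=\max_U\dim M_U$.
\end{definition}

This is the largest multiplicity of an irreducible representation of $G_\rho^\circ$ in $V$, so it does not depend on $\rho'$. The condition $e(\rho)=1$ says that $\rho$ is Lie-multiplicity-free in the terminology of \cite{Pa}.

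\section{Hodge--Tate weights and multiplicities}
\label{sec:HT}

In this section assume that $\rho$ is Hodge--Tate at a prime $\lambda\mid l$, and fix an embedding $\tau\colon K_\lambda\hookrightarrow\Qlb$. Let $h_i$ be the multiplicity of $i$ as a $\tau$-labelled Hodge--Tate weight. We call the $h_i$ the \emph{Hodge numbers} of $\rho$, and we say that $\rho$ is \emph{regular} if all $h_i\leq1$.

By a theorem of Sen \cite{Sen} (see also \cite{Se1}), the Hodge--Tate cocharacter of a representation over $\Q_l$ takes values in its algebraic monodromy group. Choose a model of $\rho$ over a finite extension of $\Q_l$, apply this to the underlying $\Q_l$-representation, and project to a factor corresponding to $\tau$. We obtain a cocharacter over $\C_l$
\begin{equation}\label{cocharacter}
\mu\colon\G_m\rightarrow G_\rho^\circ
\end{equation}
whose weight spaces in $V\otimes\C_l$ have the dimensions $h_i$.

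\begin{proposition}\label{HT bound}
With this notation:
\begin{itemize}
\item[(a)] $e(\rho)\leq\max_i h_i$. In particular, $e(\rho)=1$ if $\rho$ is regular.
\item[(b)] If $\rho$ is irreducible, then $e(\rho)$ divides every $h_i$.
\item[(c)] Suppose that $\rho$ is irreducible and regular, that $n$ is odd, and that $\rho\simeq\rho^\vee\otimes\omega$ for a character $\omega$. Then $G_\rho^\circ$ acts irreducibly on $V$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) A weight of $\mu$ on a constituent $U$ occurs in $V$ with multiplicity at least $\dim M_U$.
\medskip

\noindent
(b) By \eqref{induced} the constituents form one orbit, so they all have multiplicity $e(\rho)$. Hence $V|_{G_\rho^\circ}$ is a direct sum of $e(\rho)$ copies of one representation.
\medskip

\noindent
(c) The group $G_\rho$ preserves a nondegenerate bilinear form up to a scalar, and $\omega$ extends to the multiplier character of $G_\rho$. By (a), $V|_{G_\rho^\circ}$ is a sum of $m$ distinct conjugate constituents of dimension $d$, with $md=n$.

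The map $U\mapsto U^\vee\otimes\omega$ is an involution of the set of constituents, and it commutes with the transitive action of $G_\rho$. It has a fixed point because $m$ is odd. Hence it is the identity.

Write $\omega(\mu(z))=z^w$. The weights of $\mu$ on each constituent are then symmetric about $w/2$. Since $d$ is odd, each constituent has the weight $w/2$. Regularity forces $m=1$.
\end{proof}

\section{Frobenius traces}
\label{sec:traces}

The following lemma is the orthogonality argument of Serre and Rajan. We will apply it to the multiplicity spaces.

\begin{lemma}\label{orthogonality}
Let $M\not\simeq M'$ be complex representations of a finite group $\Gamma$, with $\dim M'\leq\dim M\leq e$. Then their characters differ on at least $|\Gamma|/(2e^2)$ elements. If $M'=0$, they differ on at least $|\Gamma|/e^2$ elements.
\end{lemma}

\begin{proof}
Let $\theta$ be the difference of the characters. After cancelling common summands, we may assume that $M$ and $M'$ have no common constituent. Then $M\neq0$. If $M'=0$, the mean of $|\theta|^2$ is at least $1$, while $|\theta|\leq e$. If $M'\neq0$, the mean is at least $2$, while $|\theta|\leq2e$.
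\end{proof}

\begin{theorem}\label{trace theorem}
Assume {\bf(G1)} and {\bf(G2)}.
\begin{itemize}
\item[(a)] If $\rho\not\simeq\rho'$, then
$$
\dtr(\rho,\rho')\geq\frac{1}{2n\,e(\rho)}.
$$
\item[(b)] The set of $v$ with $\tr\rho(\Fr_v)\neq0$ has density at least $\frac{1}{n\,e(\rho)}$.
\end{itemize}
If $\rho$ is irreducible and Hodge--Tate at some $\lambda\mid l$, then both bounds hold with $e(\rho)$ replaced by the greatest common divisor $h$ of the Hodge numbers.
\end{theorem}

\begin{proof}
(a) There is a $U$ with $M_U\not\simeq M'_U$ and $\dim M'_U\leq\dim M_U$. Indeed, otherwise $\dim M'_U\geq\dim M_U$ for every $U$. By {\bf(G2)} all these inequalities are equalities. Hence $M_U\simeq M'_U$ for every $U$, and $\rho\simeq\rho'$ by \eqref{induced}.

Fix such a $U$ and put $e_U:=\dim M_U$. Whether the characters of $M_U$ and $M'_U$ agree at $\gamma\in\widetilde\Gamma_U$ depends only on the image of $\gamma$ in $\Gamma_U$. By Lemmas~\ref{orthogonality} and \ref{criterion}(a), the function $\tr\rho-\tr\rho'$ is nonzero on at least $|\Gamma_U|/(2e_U^2)$ components of $G$. There are $m_U|\Gamma_U|$ components in all. Lemma~\ref{density} and \eqref{dimension} give
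\begin{equation}\label{refined}
\dtr(\rho,\rho')\geq\frac{1}{2m_Ue_U^2}\geq\frac{\dim U}{2n\,e(\rho)}.
\end{equation}

\noindent
(b) Take any $U$ with $M_U\neq0$. Argue in the same way, using Lemma~\ref{criterion}(b) and the case $M'=0$ of Lemma~\ref{orthogonality}.
\medskip

The last assertion follows from Proposition~\ref{HT bound}(b).
\end{proof}

\begin{remark}
For $e(\rho)=1$, part (b) also follows from the description of the primes with nonzero trace in \cite{Pa}.
\end{remark}

\begin{corollary}\label{odd}
Under the hypotheses of Proposition~\ref{HT bound}{\rm(c)}, we have $\dtr(\rho,\rho')\geq\frac12$ for every $\rho'\not\simeq\rho$.
\end{corollary}

\begin{proof}
The representation $U$ in \eqref{refined} occurs in $V$, so it has dimension $n$. Moreover $e(\rho)=1$.
\end{proof}

\section{Euler factors}
\label{sec:euler}

\begin{lemma}\label{union}
Let $\Delta$ be a subgroup of a finite group $\Gamma$, and let $\psi$ be a character of $\Delta$ of prime order $q$. Let $T_1,\dots,T_k$ be the distinct $\Gamma$-conjugates of $T:=\Delta\setminus\Ker\psi$. Then
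$$
|T_1\cup\dots\cup T_k|\geq\frac{k}{k+1}\,|\Delta|.
$$
\end{lemma}

\begin{proof}
Put $\beta:=1-\frac1q\geq\frac12$, so that $|T|=\beta|\Delta|$. Write $T_i=\Delta_i\setminus\Ker\psi_i$, where $(\Delta_i,\psi_i)$ is conjugate to $(\Delta,\psi)$. We claim that
\begin{equation}\label{pairwise}
|T_i\cap T_j|\leq\beta|T|\qquad\text{for }i\neq j.
\end{equation}

If $\Delta_i=\Delta_j$, then $\psi_i$ and $\psi_j$ have different kernels. Hence $(\psi_i,\psi_j)$ maps onto $\mu_q\times\mu_q$, and \eqref{pairwise} is an equality. If $\Delta_i\neq\Delta_j$, then $|\Delta_i\cap\Delta_j|\leq\frac12|\Delta|$. The character $\psi_i$ differs from $1$ on a proportion $0$ or $\beta$ of this subgroup. Hence $|T_i\cap T_j|\leq\frac12|T|$, which again gives \eqref{pairwise}.

Applying the Cauchy--Schwarz inequality to the sum of the characteristic functions of the $T_i$, we obtain
$$
\Big|\bigcup_iT_i\Big|\geq\frac{k^2|T|^2}{\sum_{i,j}|T_i\cap T_j|}
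\geq\frac{k\beta}{k\beta+1-\beta}\,|\Delta|\geq\frac{k}{k+1}\,|\Delta|.
$$
\end{proof}

\begin{theorem}\label{euler theorem}
Assume {\bf(G1)} and {\bf(G2)} with $n\geq2$, and let $p$ be the least prime factor of $n$. Suppose that $\rho$ is irreducible, $e(\rho)=1$, and $\rho\not\simeq\rho'$. Then:
\begin{itemize}
\item[(a)] $\dE(\rho,\rho')\geq\frac1n\big(1-\frac1p\big)$.
\item[(b)] If $\dE(\rho,\rho')<\frac1n$, then $\rho$ and $\rho'$ are induced from characters of the same subgroup of $G_K$, and the quotient of these characters has finite order.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U$ be a constituent of $V|_{G^\circ}$. Put
$$
d:=\dim U,\qquad m:=m_U,\qquad \Gamma:=G/G^\circ,\qquad\Delta:=\Gamma_U.
$$
By assumption $\dim M_U=1$ and $n=md$.

If $M'_U=0$, then Lemma~\ref{criterion}(a) applies to every element of $\Delta$. Hence $\dE(\rho,\rho')\geq\frac1m\geq\frac1n$, and there is nothing more to prove.

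Suppose that $M'_U\neq0$. Comparing dimensions in \eqref{induced}, we find that $\dim M'_U=1$ and
\begin{equation}\label{two inductions}
V\simeq\Ind_{G_U}^GV[U],\qquad V'\simeq\Ind_{G_U}^G(V[U]\otimes\psi).
\end{equation}
Here $\psi:=M'_U\otimes M_U^{\vee}$ is a character of $\Delta$, and it is nontrivial because $\rho\not\simeq\rho'$. We will show that
\begin{equation}\label{claim}
\dE(\rho,\rho')\geq\min\Big\{\frac12,\ \frac1m\Big(1-\frac1p\Big)\Big\}.
\end{equation}

Choose a power $\psi^j$ of prime order $q$, and put $T:=\Delta\setminus\Ker\psi^j$. By Lemma~\ref{criterion}(a), the class function $\tr\rho-\tr\rho'$ is nonzero on each component belonging to a conjugate of $T$. The number $k$ of these conjugates divides $m$, because $\Delta$ normalizes $T$. There are three cases.
\medskip

\noindent
\emph{Case 1: $q\geq p$.} Then $|T|\geq(1-\frac1p)|\Delta|$, and \eqref{claim} follows from Lemma~\ref{density}.
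\medskip

\noindent
\emph{Case 2: $k>1$.} Then $k\geq p$, since $k$ divides $n$. By Lemma~\ref{union}, the conjugates of $T$ cover at least $\frac{p}{p+1}|\Delta|$ elements of $\Gamma$. This again gives \eqref{claim}.
\medskip

\noindent
\emph{Case 3: $q<p$ and $k=1$.} The set $T$ generates $\Delta$, so $\Delta$ and $\Ker\psi^j$ are normal in $\Gamma$. Every prime factor of $m$ exceeds $q$. Hence the group $\Gamma/\Delta$, of order $m$, acts trivially on $\Delta/\Ker\psi^j\simeq\Z/q\Z$. Thus $\psi^j$ is invariant under $\Gamma$.

The character $\varepsilon:=\det\rho'/\det\rho$ of $G$ factors through $\Gamma$, and by \eqref{two inductions}
$$
\varepsilon|_\Delta=\prod_{\gamma\in\Gamma/\Delta}(\psi^\gamma)^d.
$$
Hence $\varepsilon^j|_\Delta=(\psi^j)^n$, which is nontrivial because $q\nmid n$. The determinants of $\rho$ and $\rho'$ therefore differ on at least half of the components of $G$. This completes the proof of \eqref{claim}.
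\medskip

Part (a) follows from \eqref{claim} because $m\leq n$. If $d>1$, then $d\geq p$ and
$$
\frac1m\Big(1-\frac1p\Big)\geq\frac{p-1}{n}\geq\frac1n.
$$
Hence $\dE(\rho,\rho')<\frac1n$ forces $d=1$, and (b) follows from \eqref{two inductions}.
\end{proof}

\section{Extremal pairs of induced representations}
\label{sec:examples}

Let $n\geq2$ have least prime factor $p$. In this section $K$ is a CM field, or else $K$ is totally real and $n$ is even. Let $K^+$ be the maximal totally real subfield of $K$.

Choose a prime number $N$ unramified in $K$, with $N\equiv1\pmod{2n}$ in the first case and $N\equiv n+1\pmod{2n}$ in the second. The subfield of degree $n$ of $\Q(\mu_N)$ is real in the first case and imaginary in the second. Its compositum $L$ with $K$ is a CM field, cyclic of degree $n$ over $K$ and totally ramified at the primes over $N$.

Let $t$ generate $\Gal(L/K)$, let $c$ be complex conjugation, and put $\Lambda:=\Gal(L/K^+)$. Thus $\Lambda=\langle t\rangle\times\langle c\rangle$ in the first case. In the second case $\Lambda=\langle t\rangle$ and $c=t^{n/2}$. The ring $\Z[\Lambda]$ acts on the Hecke characters of $L$.

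We call an algebraic Hecke character of $L$ \emph{regular} if, for each embedding of $K$ into $\C$, its infinity type takes distinct values at the $n$ embeddings of $L$ above it.

\begin{lemma}\label{chi1}
There is a regular algebraic Hecke character $\chi_1$ of $L$ such that $\chi_1\chi_1^c=1$ and $\chi_1$ is trivial on $\A_F^\times$ for every field $F$ with $K\subset F\subsetneq L$.
\end{lemma}

\begin{proof}
Let $b\colon\Hom(L,\C)\rightarrow\Z$ satisfy $b(\tau c)=-b(\tau)$. Since $L$ is CM, $b$ is the infinity type of an algebraic Hecke character $\varphi$ \cite{We}. Put
$$
\alpha:=(1-c)\prod_{r\mid n,\ r\text{ prime}}(1-t^{n/r}),\qquad\chi_1:=\varphi^\alpha.
$$
Then $\chi_1\chi_1^c=1$. Every field $F$ as in the statement is fixed by some $t^{n/r}$, so $\alpha$ kills $\A_F^\times$.

Regularity means that for every $\tau$ and every $s\neq1$ in $\langle t\rangle$, the infinity type of $\varphi^{\alpha(s-1)}$ is nonzero at $\tau$. These are finitely many linear forms in $b$. It suffices to show that none of them vanishes identically, and for this we may allow complex values of $b$.

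Let $\xi$ be a character of $\Lambda$ which is faithful on $\langle t\rangle$ and satisfies $\xi(c)=-1$. Then $\xi(\alpha(s-1))\neq0$. The group $\Lambda$ acts freely on $\Hom(L,\C)$, so there is a $\xi$-eigenfunction $b$ with $b(\tau)\neq0$. The linear form attached to $(\tau,s)$ does not vanish on it.
\end{proof}

\begin{lemma}\label{chi0}
There is a Hecke character $\chi_0$ of $L$ of finite order such that:
\begin{itemize}
\item[(a)] $\psi:=\chi_0^t/\chi_0$ has order $p$ and satisfies $\psi^t=\psi$.
\item[(b)] $\chi_0\chi_0^c=\eta_0\circ N_{L/K^+}$, where $\eta_0$ is a Hecke character of $K^+$ of finite order which is trivial at the infinite places.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ act on $P:=\F_p^2$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If $K$ is CM, let $c$ act by $-1$. Since $p\mid n$, this defines an action of $\Lambda$. Every finite split embedding problem with abelian kernel over a number field has a proper solution \cite[\S16.4]{FJ}. Hence $L$ lies in a Galois extension $\widetilde L/K^+$ with group $P\rtimes\Lambda$, where $P=\Gal(\widetilde L/L)$.

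Put $P_1:=(t-1)P=\Ker(t-1)$. Let $\chi_0$ be a character of $P$ which is nontrivial on $P_1$, viewed as a Hecke character of $L$. Then $\psi$ has kernel $P_1$, and $t$ acts trivially on $P/P_1$. This proves (a).

If $K$ is CM, then $\chi_0\chi_0^c=1$. If $K$ is totally real, then $p=2$ and $\chi_0\chi_0^c=\psi^{n/2}$. So we can take $\eta_0=1$ unless $K$ is totally real and $n/2$ is odd.

In that case let $\eta_0$ be the extension of $\psi$ to $P\rtimes\Lambda$ which is trivial on $\Lambda$. A complex conjugation is an involution of the form $(x,c)$. Since $c$ acts on $P$ as $t$, we have $x+tx=0$, that is, $x\in P_1$. Hence $\eta_0(x,c)=1$.
\end{proof}

For a Hecke character $\chi$ of $L$ and a prime $v$ of $K$ unramified in $L$ and for $\chi$, put
$$
P_v(\chi,X):=\prod_{w\mid v}\big(1-\chi(w)X^{f_v}\big),
$$
where $f_v$ is the residue degree of $v$ in $L$. This is the Euler factor of the induction of $\chi$ to $K$.

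\begin{proposition}\label{extremal}
Put $\chi:=\chi_0\chi_1$ and $\chi':=\chi_0^t\chi_1$. Then $\chi$ and $\chi'$ are regular and are not conjugate under $\Gal(L/K)$. Moreover $P_v(\chi,X)=P_v(\chi',X)$ outside a set of primes of density $\frac1n(1-\frac1p)$.
\end{proposition}

\begin{proof}
Both characters have the infinity type of $\chi_1$, which is not fixed by any nontrivial element of $\Gal(L/K)$. Since $\chi'/\chi=\psi\neq1$, they are not conjugate.

Discard the ramified primes. Suppose that $f_v>1$, and let $F\subsetneq L$ be the decomposition field of $v$. Each $w\mid v$ is inert over a prime of $F$, so an id\`ele of $F$ represents $w$. By Lemma~\ref{chi1} we have $\chi_1(w)=1$. Since $t$ permutes the primes over $v$, we obtain
$$
P_v(\chi,X)=P_v(\chi_0,X)=P_v(\chi_0^t,X)=P_v(\chi',X).
$$

Suppose that $f_v=1$. By Lemma~\ref{chi0}(a), the value $\psi(w)$ is the same for all $w\mid v$. If it is $1$, the Euler factors agree. The field cut out by $\psi$ is Galois of degree $pn$ over $K$, so the remaining primes have density $\frac1n-\frac1{pn}$.
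\end{proof}

\begin{example}\label{trace example}
Let $\eta$ be a quadratic Hecke character of $K$ with $\eta\circ N_{L/K}\neq1$. The characters $\chi_1$ and $\chi_1\cdot(\eta\circ N_{L/K})$ are regular and, as above, not conjugate. The coefficient of $X$ in $P_v$ vanishes when $f_v>1$. Hence the traces of the two inductions can differ only if $f_v=1$ and $\eta(v)=-1$. These primes have density $\frac1{2n}$.
\end{example}

\begin{example}\label{all h}
We show that over a CM field $K$ the bounds $\frac1{2nh}$ and $\frac1{nh}$ of Theorem~\ref{trace theorem} are attained for every divisor $h$ of $n$. The construction combines Example~\ref{trace example} with Serre's examples of Artin representations (cf. \cite{Se2}).

The Heisenberg group $(\Z/h\Z)^2\rtimes\Z/h\Z$ is a Galois group over $K$ by \cite[\S16.4]{FJ}. It has an irreducible representation $\theta$ of dimension $h$ whose character vanishes outside the center, which has index $h^2$. Put $m:=n/h$. If $m>1$, construct $L$ and $\chi_1$ with $m$ in place of $n$, taking $N$ prime to the conductor of $\theta$. If $m=1$, put $L:=K$ and $\chi_1:=1$. View $\chi_1$ as an $l$-adic character and put
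$$
\rho:=\theta\otimes\Ind_{G_L}^{G_K}\chi_1,\qquad\rho':=\rho\otimes\eta,
$$
where $\eta$ is quadratic and ramified at a prime where $\theta$, $L$ and $\chi_1$ are unramified. Then $\rho\not\simeq\rho'$.

The restriction $\theta|_{G_L}$ is irreducible, and the representations $\theta|_{G_L}\otimes\chi_1^s$ have different Hodge--Tate weights. Hence $\rho$ is irreducible, and its nonzero Hodge numbers all equal $h$. The trace of $\rho(\Fr_v)$ vanishes unless $v$ splits in $L$ and $\theta(\Fr_v)$ is scalar. These primes have density $\frac1{mh^2}=\frac1{nh}$, and $\eta(v)=-1$ for half of them. Thus both bounds are equalities.
\end{example}

\section{Application to automorphic representations and abelian varieties}
\label{sec:applications}

Let $K$ be totally real or CM. A cuspidal representation $\pi$ of $\GL_n(\A_K)$ is \emph{polarizable} if
$$
\pi^c\simeq\pi^\vee\otimes(\omega\circ N_{K/K^+}\circ\det)
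$$
for a Hecke character $\omega$ of $K^+$ such that $\omega_v(-1)$ is independent of $v\mid\infty$. We use the following results.
\begin{itemize}
\item[{\bf(A1)}] For a regular algebraic cuspidal $\pi$ and an isomorphism $\iota\colon\Qlb\simeq\C$, there is a semisimple representation $r_{l,\iota}(\pi)$ of $G_K$ of dimension $n$. At almost all $v$ it is unramified, and its Frobenius eigenvalues are the Satake parameters of $\pi_v\otimes|\det|^{(1-n)/2}$ \cite{HLTT}, \cite{Sch}.
\item[{\bf(A2)}] If $\pi$ is also polarizable, then $r_{l,\iota}(\pi)$ is Hodge--Tate and regular \cite[Theorem 2.1.1]{BLGGT}. It is irreducible for a set of primes $l$ of positive density \cite[Theorem D]{PT}.
\item[{\bf(A3)}] Let $L/K$ be cyclic of degree $n$, and let $\chi$ be a Hecke character of $L$ with $n$ distinct conjugates. There is a cuspidal representation $\AI(\chi)$ of $\GL_n(\A_K)$ whose local parameters are induced from those of $\chi$. It determines the $\Gal(L/K)$-orbit of $\chi$ \cite[Chapter 3]{AC}, \cite{He}.
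\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $l$ and $\iota$ such that $\rho:=r_{l,\iota}(\pi)$ is irreducible, and put $\rho':=r_{l,\iota}(\pi')$. By strong multiplicity one \cite{JS}, $\rho\not\simeq\rho'$. By {\bf(A1)}, the densities in (a) and (b) are $\dtr(\rho,\rho')$ and $\dE(\rho,\rho')$. By {\bf(A2)} and Proposition~\ref{HT bound}(a), we have $e(\rho)=1$. Hence (a) and (b) follow from Theorems~\ref{trace theorem} and \ref{euler theorem}.
\medskip

\noindent
(c) For a regular algebraic Hecke character $\chi$ of the field $L$ of \S\ref{sec:examples}, the representation
$$
\pi(\chi):=\AI(\chi)\otimes|\det|^{(n-1)/2}
$$
is cuspidal and regular algebraic by {\bf(A3)}. For $\chi=\chi_1$ and $\chi=\chi_0\chi_1$ it is polarizable, with $\omega=|\cdot|^{n-1}$ and $\omega=\eta_0|\cdot|^{n-1}$ respectively (Lemmas~\ref{chi1} and \ref{chi0}(b)).

The characters of Example~\ref{trace example} give a nonisomorphic pair for which the density in (a) is at most $\frac1{2n}$. Those of Proposition~\ref{extremal} give a nonisomorphic pair for which the density in (b) is at most $\frac1n(1-\frac1p)$. By (a) and (b), equality holds in both cases.
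\medskip

\noindent
(d) Since $K$ is totally real, $\rho$ is self-dual up to a twist. Corollary~\ref{odd} gives the lower bound. For a quadratic character $\eta$, the representations $\pi$ and $\pi\otimes\eta$ have different central characters because $n$ is odd. They agree at every $v$ with $\eta(v)=1$.
\end{proof}

\begin{remark}
In parts (a) and (b), polarizability enters only through {\bf(A2)}. Part (a) holds for every regular algebraic cuspidal $\pi$ such that some $r_{l,\iota}(\pi)$ is Hodge--Tate and regular. Part (b) holds if that representation is also irreducible.
\end{remark}

\begin{corollary}\label{abelian}
Let $A$ and $B$ be abelian varieties of dimension $g$ over a number field $K$ which are not $K$-isogenous.
\begin{itemize}
\item[(a)] Their Frobenius traces differ with density at least $\frac1{4g^2}$.
\item[(b)] If $\End(A_{\overline K})$ is commutative, this density is at least $\frac1{4g}$.
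\end{itemize}
\end{corollary}

\begin{proof}
Let $\rho$ and $\rho'$ be the representations on the $l$-adic Tate modules. By Faltings \cite{Fa}, they are semisimple and not isomorphic. The Hodge numbers of $\rho$ are $(g,g)$, so $e(\rho)\leq g$ by Proposition~\ref{HT bound}(a). Again by \cite{Fa}, the commutant of $G_\rho^\circ$ is $\End(A_{\overline K})\otimes\Qlb$. If it is commutative, then $e(\rho)=1$. Now apply Theorem~\ref{trace theorem}(a) with $n=2g$.
\end{proof}

\begin{example}
Corollary~\ref{abelian}(a) is optimal for $g=2^a$. Let $E/\Q$ be an elliptic curve with CM by a field $F$. Choose $a$ dihedral extensions of $\Q$ of degree $8$ which, together with $F$, are linearly disjoint. The tensor product $\theta$ of their two-dimensional representations is defined over $\Z$, so it defines a twist $A$ of $E^g$. Let $B$ be the twist of $A$ by a quadratic character $\eta$ ramified at a new prime of good reduction.

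The traces of $A$ and $B$ at $v$ agree unless $v$ splits in $F$, $\theta(\Fr_v)$ is scalar, and $\eta(v)=-1$. These primes have density $\frac12\cdot\frac1{4^a}\cdot\frac12=\frac1{4g^2}$.
\end{example}

\begin{remark}
For irreducible representations, Theorem~\ref{trace theorem} and Example~\ref{all h} determine the least value of $\dtr$ for every pair $(n,h)$. Theorem~\ref{euler theorem} and Proposition~\ref{extremal} determine the least value of $\dE$ when $h=1$. We do not know the least value of $\dE$ for general $h>1$.
\end{remark}

\end{document}
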